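\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}^1}

\title[Sobolev regularity in the weighted least gradient problem]{A short proof of Sobolev regularity \\ in the weighted least gradient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J75, 49Q22}
\keywords{Least gradient problem, Transport density, Sobolev regularity}

\begin{document}

\begin{abstract}
Dweik and G\'orny proved that, on a uniformly geodesically convex planar domain, the weighted least gradient problem with a $W^{1,p}$ boundary datum, $1\le p\le 2$, has a unique solution, which belongs to $W^{1,p}$. We give a short, self-contained proof. The solution is written down explicitly from an optimal transport plan. Gronwall's inequality for two transport rays then bounds its gradient pointwise by the derivative of the datum at the ends of the ray, and the theorem follows by integration.
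\end{abstract}

\maketitle

\section{Introduction}

The least gradient problem asks for a function of minimal total variation among all $u\in BV(\Omega)$ with a given trace $g$. Sternberg, Williams and Ziemer \cite{SWZ} showed that it has exactly one solution when $\Omega$ is strictly convex and $g$ is continuous; the later theory is presented in \cite{GM}. In the plane, G\'orny, Rybka and Sabra \cite{GRS} related it to Beckmann's minimal flow problem, which in turn amounts to the optimal transport between the positive and negative parts of the tangential derivative $\partial_\tau g$. By estimating the corresponding transport density, Dweik and Santambrogio \cite{DS} proved that $W^{1,p}$ data with $p\le2$ give $W^{1,p}$ solutions on uniformly convex domains.

Our subject is the weighted version of the problem,
\begin{equation}\label{wLGP}\tag{wLGP}
\inf\bigg\{\int_\Omega k\,|Du|\,:\,u\in BV(\Omega),\ u|_{\partial\Omega}=g\bigg\},
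\end{equation}
where $\Omega\subset\R^2$ and $k$ is a positive $C^{1,1}$ function. Existence and uniqueness for continuous data were studied by Jerrard, Moradifam and Nachman \cite{JMN}. The Sobolev theory is due to Dweik and G\'orny \cite{DG}, whose main result is this: \emph{if $\Omega$ is uniformly geodesically convex, $1\le p\le2$ and $g\in W^{1,p}(\partial\Omega)$, then \eqref{wLGP} has a unique solution $u$, and $u\in W^{1,p}(\Omega)$.} Their proof identifies \eqref{wLGP} with a weighted Beckmann problem, and identifies the latter with a transport problem by decomposing flows into paths. It shows that the optimal plan is unique and induced by a map. It then replaces one marginal by atoms, bounds the Jacobian of the geodesics ending at an atom by means of Jacobi fields, changes variables, and passes to the limit.

We prove the same theorem, under the same hypotheses, without any of these steps (Theorem \ref{thm:main}). From transport theory we use only Kantorovich duality. Given any optimal plan $\Lambda$, the solution is, up to a constant,
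\[
u=\int\chi_{H_{x,y}}\dd\Lambda(x,y),
\]
where $H_{x,y}$ is the part of $\overline\Omega$ on one side of the geodesic from $x$ to $y$. Uniqueness holds because the Kantorovich potential can be made constant near any point which lies on none of the relevant rays. Regularity comes from the observation that rays passing within distance $r$ of a point in the first half of a given ray start within distance $Cr/d_k(x,y)$ of its starting point. Here $x,y$ are the ends of the given ray and $d_k$ is the weighted distance. This yields the pointwise bound
\[
|\nabla u|\le C\,\frac{|\partial_\tau g(x)|+|\partial_\tau g(y)|}{d_k(x,y)}
\]
along that ray, and it only remains to integrate.

Several of the ideas have earlier sources. The use of a boundary-to-boundary transport problem comes from \cite{GRS,DS,DG}, and controlling each half of a ray from its own endpoint comes from \cite{San,DS}. The non-crossing of rays is classical \cite{FM1}. Local estimates of the transport density through the rays which meet a small set appear in \cite{DP,FM2}. The formula for $u$ is the familiar passage from a measured geodesic lamination to a function of least gradient; see \cite{DU,Bac}. Lemma \ref{lem:gronwall} combines the usual proof of semiconcavity of a distance function \cite{CS} with the usual estimate for gradient curves of semiconcave functions. It is a one-sided relative of the Monge--Mather shortening principle \cite[Chapter 8]{Vil2}, and semiconcavity is also behind the Jacobian bound in \cite{DG}. The modification of the potential in the uniqueness proof is in the spirit of the strict subsolutions of weak KAM theory \cite{FS}. What we add is the combination of these ideas into a direct argument.

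Section \ref{sec:prelim} fixes the setting and collects the elementary facts on rays. Section \ref{sec:solution} constructs the solution and proves its uniqueness, and Section \ref{sec:density} contains the pointwise estimate. In Section \ref{sec:appl} we deduce the main theorem and, as a supplement, the other $W^{1,p}$ results of \cite{DG}. Discontinuous data, which are also treated in \cite{DG}, are not considered here.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^2$ is a bounded open set with Lipschitz boundary and $k$ is a positive $C^{1,1}$ function on $\R^2$. The letter $C$ denotes constants depending only on $\Omega$ and $k$.

\subsection{Geodesic convexity}

Let $d_k(x,y)$ be the infimum of the weighted length $\int k(\omega)|\dot\omega|$ over Lipschitz curves $\omega$ in $\R^2$ from $x$ to $y$. A \emph{geodesic} is a curve attaining this infimum.

\begin{definition}
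The domain $\Omega$ is strictly geodesically convex if any two points of $\overline\Omega$ are joined by a unique geodesic, and this geodesic lies in $\Omega$ apart from its endpoints.
\end{definition}

We assume this from now on. By the Arzel\`a--Ascoli theorem, geodesics depend continuously on their endpoints. Hence $\overline\Omega$ is contractible and $\partial\Omega$ is a Jordan curve. We parametrise it counterclockwise by arc length, $s\mapsto\alpha(s)$, and write $\partial_\tau$ for the derivative in $s$. A point $x=\alpha(s)$ is \emph{regular} if $\alpha'(s)$ exists and has length one. Almost every point is regular, and at such a point we denote by $n(x)$ the inner unit normal.

For distinct $x,y\in\partial\Omega$, the geodesic $\gamma_{x,y}$ from $x$ to $y$ is called a \emph{chord}. Let $\nu(x,y)$ be its unit tangent vector at $x$ and, if $x$ is regular, set
\[
\theta(x,y)=\nu(x,y)\cdot n(x).
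\]

\begin{definition}\label{def:uniform}
A strictly geodesically convex domain is uniformly geodesically convex if there is $c>0$ such that $\theta(x,y)\ge c\,d_k(x,y)$ for all regular $x$ and all $y\in\partial\Omega\setminus\{x\}$.
\end{definition}

This is the hypothesis of \cite[Section 6]{DG}, where the inequality is imposed at corners as well.

It is convenient to measure length by an action. Put $V=k^2/2$. Then
\begin{equation}\label{eq:action}
k(\omega)|\dot\omega|\le\tfrac12|\dot\omega|^2+V(\omega),\qquad\text{with equality if }|\dot\omega|=k(\omega).
\end{equation}
We always parametrise geodesics so that $|\dot\gamma|=k(\gamma)$. By \eqref{eq:action} they then minimise $\int\frac12|\dot\omega|^2+V(\omega)$ for fixed endpoints and time interval, so they solve
\begin{equation}\label{eq:ode}
\ddot\gamma=\nabla V(\gamma).
\end{equation}
As $\nabla V$ is locally Lipschitz, solutions of \eqref{eq:ode} are determined by their initial data and depend continuously on them in $C^1$. The duration and the Euclidean length of $\gamma_{x,y}$ are both at most $Cd_k(x,y)$.

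\subsection{Transport rays}

Fix $g\in W^{1,1}(\partial\Omega)$ and let $f=\partial_\tau g$. The measures $f^+\HH$ and $f^-\HH$ on $\partial\Omega$ have equal mass. Kantorovich duality \cite[Theorems 1.3 and 1.14]{Vil1} provides a nonnegative measure $\Lambda$ on $\partial\Omega\times\partial\Omega$ with these two marginals, and a function $\psi$, $1$-Lipschitz for $d_k$, such that
\begin{equation}\label{eq:duality}
\psi(x)-\psi(y)=d_k(x,y)\qquad\text{for $\Lambda$-a.e. }(x,y).
\end{equation}
We fix one such pair. Recall that a $1$-Lipschitz function on a subset of a metric space extends to a $1$-Lipschitz function on the whole space; so we regard $\psi$ as defined on $\R^2$.

A chord $\gamma_{x,y}$ is a \emph{ray} if $\psi(x)-\psi(y)=d_k(x,y)$. The same equality then holds for any two of its points, taken in order. For $\Lambda$-a.e. $(x,y)$ we have $f(x)>0>f(y)$, so $x\ne y$ and $\gamma_{x,y}$ is a ray. The \emph{transport density} is the finite measure
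\[
\sigma(A)=\int\HH(\gamma_{x,y}\cap A)\dd\Lambda(x,y).
\]

\begin{lemma}\label{lem:rays}
At most one ray passes through a given point $z\in\Omega$. If $\gamma:[a,b]\to\overline\Omega$ and $\gamma_j:[a_j,b_j]\to\overline\Omega$ are rays with $\gamma_j(0)\to\gamma(0)=z$, then $a_j\to a$, $b_j\to b$ and $\gamma_j\to\gamma$ in $C^1$.
\end{lemma}

In the last assertion, the curves are continued slightly beyond their ends as solutions of \eqref{eq:ode}.

\begin{proof}
If the rays $\gamma_{x,y}$ and $\gamma_{x',y'}$ contain $z$, then
\[
d_k(x,z)+d_k(z,y')=\psi(x)-\psi(y')\le d_k(x,y').
\]
So the curve which follows the first ray up to $z$ and the second one afterwards is a geodesic, and it solves \eqref{eq:ode}. The two rays thus have the same velocity at $z$, and they coincide. Next, along any subsequence for which $a_j$, $b_j$ and $\dot\gamma_j(0)$ converge, the curves $\gamma_j$ converge in $C^1$ to a ray through $z$. This ray must be $\gamma$.
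\end{proof}

\section{Existence and uniqueness of the solution}\label{sec:solution}

Both minimality and uniqueness rest on the following calibration inequality.

\begin{lemma}\label{lem:calibration}
Let $w\in BV(\Omega)$ have trace $h\in W^{1,1}(\partial\Omega)$. Let $\varphi:\R^2\to\R$ be $1$-Lipschitz for $d_k$ and constant on an open set $B$, possibly empty. Then
\[
\int_{\partial\Omega}\varphi\,\partial_\tau h\dd\HH\le\int_{\Omega\setminus B}k\,|Dw|.
\]
\end{lemma}

\begin{proof}
Let $\varphi_\varepsilon$ be the mollifications of $\varphi$. The rotated gradient $\nabla^\perp\varphi_\varepsilon$ is divergence free, so the Gauss--Green formula gives
\[
\bigg|\int_{\partial\Omega}\varphi_\varepsilon\,\partial_\tau h\dd\HH\bigg|=\bigg|\int_{\partial\Omega}h\,\partial_\tau\varphi_\varepsilon\dd\HH\bigg|=\bigg|\int_\Omega\nabla^\perp\varphi_\varepsilon\cdot Dw\bigg|\le\int_\Omega|\nabla\varphi_\varepsilon|\,|Dw|.
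\]
Since $|\nabla\varphi|\le k$ a.e., the functions $|\nabla\varphi_\varepsilon|$ are uniformly bounded on $\Omega$, and their upper limit is everywhere at most $k\chi_{\Omega\setminus B}$. Let $\varepsilon\to0$.
\end{proof}

Let $H_{x,y}\subset\overline\Omega$ be the closed region bounded by $\gamma_{x,y}$ and the counterclockwise arc of $\partial\Omega$ from $x$ to $y$. The function $\chi_{H_{x,y}}(z)$ is locally constant in $z\in\overline\Omega\setminus\gamma_{x,y}$. It is Borel in $(x,y,z)$, because chords depend continuously on their ends. Fix $x_0\in\partial\Omega$ and define
\begin{equation}\label{eq:u}
u(z)=g(x_0)+\int\big[\chi_{H_{x,y}}(z)-\chi_{H_{x,y}}(x_0)\big]\dd\Lambda(x,y),\qquad z\in\overline\Omega.
\end{equation}

\begin{proposition}\label{prop:existence}
The function $u$ is continuous on $\overline\Omega$, is constant on each ray, and satisfies $|Du|\le\sigma$. It solves \eqref{wLGP}, and the minimal value is $\int_{\partial\Omega}\psi f\dd\HH$.
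\end{proposition}

\begin{proof}
The marginals of $\Lambda$ have no atoms. Together with Lemma \ref{lem:rays}, this shows that each point of $\overline\Omega$ lies on $\gamma_{x,y}$ only for a $\Lambda$-null set of pairs. So $u$ is continuous, by dominated convergence. Likewise, a given ray is disjoint from $\gamma_{x,y}$ for $\Lambda$-a.e. $(x,y)$, so $u$ is constant on it.

Let $z\in\partial\Omega$ and let $A$ be the counterclockwise arc from $x_0$ to $z$. A point moving counterclockwise along $\partial\Omega$ enters $H_{x,y}$ at $x$ and leaves it at $y$. The integrand in \eqref{eq:u} therefore equals $\chi_A(x)-\chi_A(y)$ almost everywhere, and $u(z)=g(x_0)+\int_Af\dd\HH=g(z)$.

Inside $\Omega$, the measure $|D\chi_{H_{x,y}}|$ is $\HH$ restricted to $\gamma_{x,y}$. By Fubini's theorem, $u\in BV(\Omega)$ and $|Du|\le\sigma$. Using \eqref{eq:duality}, we get
\[
\int_\Omega k\,|Du|\le\int_\Omega k\dd\sigma=\int d_k(x,y)\dd\Lambda=\int_{\partial\Omega}\psi f\dd\HH.
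\]
By Lemma \ref{lem:calibration}, no competitor has energy smaller than the right-hand side.
\end{proof}

\begin{proposition}\label{prop:uniqueness}
Every solution $w$ of \eqref{wLGP} equals $u$ almost everywhere.
\end{proposition}

\begin{proof}
Fix $t\in\R$. We show that $w\le t$ a.e. in $\{u<t\}$. Letting $t$ run through the rationals then gives $w\le u$, and changing the signs of $g,u,w,\psi$ gives $w\ge u$.

{\bf Step 1. The truncation $w\vee t$ is locally constant in $\Omega\cap\{u<t\}$.} By the coarea formula, $|Dw|=|D(w\vee t)|+|D(w\wedge t)|$. Apply Lemma \ref{lem:calibration} with $\varphi=\psi$ to both truncations. As $w$ is a solution, the two inequalities add up to an equality. Hence
\begin{equation}\label{eq:truncation}
\int_\Omega k\,|D(w\vee t)|=\int_K\psi\,\partial_\tau(g\vee t)\dd\HH,\qquad\text{where }K=\{g\ge t\}\subset\partial\Omega.
\end{equation}
Let $z\in\Omega$ with $u(z)<t$. Then
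\[
\psi(x)-d_k(x,z)<\psi(y)+d_k(z,y)\qquad\text{for all }x,y\in K,
\]
for otherwise $\gamma_{x,y}$ would be a ray through $z$, and $u(z)=g(x)\ge t$. Since $K$ is compact, some number $m$ lies strictly between the supremum of the left-hand side and the infimum of the right-hand side. So there is a small disc $B\subset\Omega$ around $z$ such that $|\psi(x)-m|\le d_k(x,z')$ for all $x\in K$ and $z'\in B$. The function equal to $\psi$ on $K$ and to $m$ on $B$ is thus $1$-Lipschitz; extend it to $\R^2$. For this function, Lemma \ref{lem:calibration} and \eqref{eq:truncation} give $\int_\Omega k|D(w\vee t)|\le\int_{\Omega\setminus B}k|D(w\vee t)|$. Therefore $w\vee t$ is constant in $B$.

{\bf Step 2. The constant is $t$.} Let $U$ be a component of $\Omega\cap\{u<t\}$. Then $\overline U$ contains a point $x\in\partial\Omega$ with $g(x)<t$. Indeed, if a ray meets $U$, it stays in $U$ because $u$ is constant on it, and we take one of its ends. If no ray meets $U$, then $\sigma(U)=0$ and $u$ is constant on $\overline U$, which forces $U=\Omega$. Since $u$ is continuous and $\partial\Omega$ is Lipschitz, $U$ coincides with $\Omega$ near $x$. There the trace of $w\vee t$ is $g\vee t=t$, so $w\vee t=t$ in $U$.
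\end{proof}

\section{Pointwise and $L^p$ estimates on the transport density}\label{sec:density}

We first show that two rays cannot approach each other quickly while they are far from their final points. Let $M$ be a Lipschitz constant for $\nabla V$ on the set of points at distance at most $\operatorname{diam}\Omega$ from $\Omega$.

\begin{lemma}\label{lem:gronwall}
Let $T>0$ and let $\gamma,\tilde\gamma$ be rays whose intervals of definition contain $[t_0,t_1+T]$. Put $\lambda=1/T+MT$. Then $e^{\lambda t}|\tilde\gamma(t)-\gamma(t)|$ is nondecreasing on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Fix $t\in[t_0,t_1]$ and put $h=\tilde\gamma(t)-\gamma(t)$. The curve $\omega(s)=\gamma(t+s)+(1-s/T)h$, $0\le s\le T$, joins $\tilde\gamma(t)$ to $\gamma(t+T)$. By \eqref{eq:action},
\begin{align*}
\psi(\tilde\gamma(t))-\psi(\gamma(t+T))&\le\int_0^T\tfrac12|\dot\omega(s)|^2+V(\omega(s))\dd s,\\
\psi(\gamma(t))-\psi(\gamma(t+T))&=\int_0^T\tfrac12|\dot\gamma(t+s)|^2+V(\gamma(t+s))\dd s.
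\end{align*}
Subtract, and use $V(z+\xi)\le V(z)+\nabla V(z)\cdot\xi+\frac M2|\xi|^2$ together with \eqref{eq:ode}:
\begin{align*}
\psi(\tilde\gamma(t))-\psi(\gamma(t))&\le\int_0^T\Big[-\frac1T\,\dot\gamma(t+s)+\Big(1-\frac sT\Big)\ddot\gamma(t+s)\Big]\cdot h\dd s+\frac\lambda2|h|^2\\
&=-\dot\gamma(t)\cdot h+\frac\lambda2|h|^2.
\end{align*}
Adding the same inequality with $\gamma$ and $\tilde\gamma$ exchanged, we obtain $0\le\dot h\cdot h+\lambda|h|^2$. This says that $e^{2\lambda t}|h|^2$ has nonnegative derivative.
\end{proof}

\begin{lemma}\label{lem:start}
Let $\gamma:[a,b]\to\overline\Omega$ be a ray from a regular point $x=\alpha(s_0)$ to $y$, with $\theta=\theta(x,y)>0$. Suppose that $z=\gamma(0)$ lies in its first half, that is, $0<-a\le b$. Then, for all small $r$, every ray meeting $B(z,r)$ starts at a point $\alpha(s)$ with $|s-s_0|\le Cr/\theta$.
\end{lemma}

\begin{proof}
Consider any sequence of rays $\gamma_j:[a_j,b_j]\to\overline\Omega$ with $z_j=\gamma_j(0)\to z$. By Lemma \ref{lem:rays}, their starting points are $x_j=\alpha(s_j)$ with $s_j\to s_0$. It suffices to show that $\theta|s_j-s_0|\le C|z_j-z|$ for large $j$.

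Let $m_j=\max(a,a_j)$. For large $j$ we have $m_j<0$ and $b_j\ge b/2$, so Lemma \ref{lem:gronwall} applies on $[m_j,0]$ with $T=b/2$. Since $\lambda|m_j|\le\lambda b=2+Mb^2/2\le C$, it gives
\[
|\gamma_j(m_j)-\gamma(m_j)|\le C|z_j-z|.
\]
At time $m_j$ one of the two rays is at its starting point. Hence
\[
x_j-x=\gamma_j(m_j)-\gamma(m_j)+(a_j-a)v_j,
\]
where $v_j$ is the mean velocity of the other ray between the times $a$ and $a_j$ (if $a_j=a$, take $v_j=\dot\gamma(a)$). By Lemma \ref{lem:rays}, $v_j\to\dot\gamma(a)=k(x)\nu(x,y)$. Let $e_j$ be a unit vector orthogonal to $v_j$. Then $|\alpha'(s_0)\cdot e_j|\to\theta$, while $x_j-x=(s_j-s_0)(\alpha'(s_0)+o(1))$. Therefore
\[
(\theta+o(1))\,|s_j-s_0|=|(x_j-x)\cdot e_j|\le C|z_j-z|.\qedhere
\]
\end{proof}

We now estimate the upper density
\[
\Theta(z)=\limsup_{r\to0}\frac{\sigma(B(z,r))}{\pi r^2}.
\]
By the differentiation theorem for measures \cite[Theorem 2.22]{AFP}, the absolutely continuous part of $\sigma$ has density $\Theta$, and the singular part is concentrated on $\{\Theta=\infty\}$.

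\begin{theorem}\label{thm:density}
Assume that $\theta>0$ wherever it is defined. Then, for $\Lambda$-a.e. $(x,y)$,
\begin{equation}\label{eq:pointwise}
\Theta(z)\le C\max\bigg\{\frac{|f(x)|}{\theta(x,y)},\frac{|f(y)|}{\theta(y,x)}\bigg\}\qquad\text{for every }z\in\gamma_{x,y}\cap\Omega.
\end{equation}
Moreover, $\sigma=\Theta\,\mathcal L^2$, and for $1\le p<\infty$,
\begin{equation}\label{eq:Lp}
\int_\Omega\Theta^p\dd z\le C^p\int d_k(x,y)\bigg[\bigg(\frac{|f(x)|}{\theta(x,y)}\bigg)^{p-1}+\bigg(\frac{|f(y)|}{\theta(y,x)}\bigg)^{p-1}\bigg]\dd\Lambda(x,y).
\end{equation}
\end{theorem}

\begin{proof}
The marginals of $\Lambda$ are absolutely continuous. So, for $\Lambda$-a.e. $(x,y)$, the chord $\gamma_{x,y}$ is a ray whose ends are regular points and Lebesgue points of $f$. Changing the signs of $g$ and $\psi$ reverses all rays, so we may assume that $z$ lies in the first half of $\gamma_{x,y}$.

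The part of any chord between its first and last point in $\overline{B(z,r)}$ is a geodesic, and so has length at most $Cr$. By Lemma \ref{lem:start}, with the notation used there, for small $r$ we have
\[
\sigma(B(z,r))\le Cr\,\Lambda\big(\{(x',y'):\gamma_{x',y'}\cap B(z,r)\ne\emptyset\}\big)\le Cr\int_{|s-s_0|\le Cr/\theta}|f(\alpha(s))|\dd s.
\]
Dividing by $\pi r^2$ and letting $r\to0$ proves \eqref{eq:pointwise}. In particular $\sigma(\{\Theta=\infty\})=0$, so $\sigma=\Theta\,\mathcal L^2$. Finally,
\[
\int_\Omega\Theta^p\dd z=\int_\Omega\Theta^{p-1}\dd\sigma=\int\bigg(\int_{\gamma_{x,y}}\Theta^{p-1}\dd\HH\bigg)\dd\Lambda(x,y),
\]
and \eqref{eq:Lp} follows from \eqref{eq:pointwise} and $\HH(\gamma_{x,y})\le Cd_k(x,y)$.
\end{proof}

\section{Sobolev regularity in the weighted least gradient problem}\label{sec:appl}

\begin{theorem}\label{thm:main}
Let $\Omega$ be uniformly geodesically convex, $1\le p\le2$ and $g\in W^{1,p}(\partial\Omega)$. Then \eqref{wLGP} has a unique solution $u$. It belongs to $W^{1,p}(\Omega)\cap C(\overline\Omega)$, and
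\[
\|\nabla u\|_{L^p(\Omega)}\le C\,\|\partial_\tau g\|_{L^p(\partial\Omega)}.
\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:existence} and \ref{prop:uniqueness}, the function \eqref{eq:u} is the only solution, it is continuous on $\overline\Omega$, and $|Du|\le\sigma$. Theorem \ref{thm:density} gives $u\in W^{1,1}(\Omega)$ and $|\nabla u|\le\Theta$. Inserting $\theta\ge c\,d_k$ in \eqref{eq:Lp}, we get
\begin{equation}\label{eq:final}
\int_\Omega|\nabla u|^p\dd z\le C^p\int d_k(x,y)^{2-p}\big(|f(x)|^{p-1}+|f(y)|^{p-1}\big)\dd\Lambda(x,y).
\end{equation}
Since $p\le2$, the factor $d_k^{2-p}$ is bounded. Since the marginals of $\Lambda$ are $f^\pm\HH$, the integral of the remaining factor equals $\int_{\partial\Omega}|f|^p\dd\HH$.
\end{proof}

This completes the proof of the main theorem. The other $W^{1,p}$ results of \cite[Section 7]{DG} can be read off from the same estimate.

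\begin{theorem}
Let $\Omega$ be strictly geodesically convex and $g\in W^{1,1}(\partial\Omega)$. The unique solution $u$ of \eqref{wLGP} has the following properties.
\begin{enumerate}
\item It belongs to $W^{1,1}(\Omega)$.
\item If $f\in L^p(\partial\Omega)$ with $1\le p\le\infty$, and $f^+$, $f^-$ have disjoint supports, then $u\in W^{1,p}(\Omega)$.
\item If $\Omega$ is uniformly geodesically convex and $f\in C^{0,\beta}(\partial\Omega)$ with $0<\beta\le1$, then $u\in W^{1,p}(\Omega)$ for $p=2/(1-\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that, for each $\delta>0$, the function $\theta$ has a positive lower bound on $\{d_k\ge\delta\}$. For $x\in\partial\Omega$ and $z\in\Omega$, let $\Phi_x(z)=T\dot\gamma(0)$, where $\gamma:[0,T]\to\overline\Omega$ is the geodesic from $x$ to $z$. This map is continuous in $(x,z)$. It is injective in $z$, by \eqref{eq:ode} and $|\dot\gamma(0)|=k(x)$. So $\Phi_x(\Omega)$ is open, by invariance of domain. Let $N$ be the closure of the set of pairs $(x,n(x))$ with $x$ regular. For $(x,n)\in N$ we have $\Phi_x\cdot n\ge0$ by continuity, and then $\Phi_x\cdot n>0$ by openness. Thus $\nu(x,y)\cdot n>0$ for all $y\ne x$, and compactness gives the lower bound.

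Theorem \ref{thm:density} therefore applies, which proves (1). In case (2), $\theta(x,y)$ and $\theta(y,x)$ are bounded below $\Lambda$-a.e., and we use \eqref{eq:Lp}, or \eqref{eq:pointwise} if $p=\infty$.

In case (3), the signs of $f(x)$ and $f(y)$ are opposite $\Lambda$-a.e., so $|f(x)|+|f(y)|\le L\,d_k(x,y)^\beta$ for some constant $L$. If $\beta=1$, then $\Theta$ is essentially bounded, by \eqref{eq:pointwise}. If $\beta<1$, then $2-p+\beta p=0$, and the integrand on the right of \eqref{eq:final} is at most $L^p(|f(x)|^{-1}+|f(y)|^{-1})$. The integral of this function is at most $L^p\,\HH(\partial\Omega)$.
\end{proof}

\end{document}
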